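\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cd}{\operatorname{cd}_p}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\hH}{\hat H}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\pd}[1]{$PD_p(#1)$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[Actions on profinite Poincar\'e duality groups]
{Finite $p$-group actions on profinite Poincar\'e duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite $p$-group $P$ act on a profinite group $G$ which satisfies
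Poincar\'e duality of dimension $n$ at $p$. We prove that the fixed
subgroup $G^P$ also satisfies Poincar\'e duality at $p$, and that the
subgroups fixed by the subgroups of $P$ have the dimensions of the fixed
subspaces in an $n$-dimensional real representation of $P$. The finite
$p$-groups which act faithfully on pro-$p$ Poincar\'e duality groups of
dimension $n$ turn out to be exactly the finite $p$-subgroups of $O(n)$.
We also show that the automorphism group of such a pro-$p$ group is
virtually torsion-free.
\end{abstract}

\maketitle

\subsection{Introduction}
\label{intro}
By a theorem of Bredon \cite{Bredon} and of Chang and Skjelbred \cite{CS},
mod $p$ Poincar\'e duality passes from a space with a $\Z/p$-action to the
components of its fixed point set. Does it also pass from a group to the
subgroup fixed by a finite $p$-group of automorphisms? Farrell and Lafont
\cite{FL} proved that it does for word hyperbolic groups. We answer this
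question in the affirmative for all profinite groups, and we determine
which dimensions the fixed subgroups can have, see Theorems \ref{main} and
\ref{linear}. We make no claim about discrete groups.

The proofs combine a localization theorem with duality in the
Hochschild--Serre spectral sequence and with Euler classes of fixed
subgroups. These tools are set up in Section \ref{sLoc}. Consequences in
dimensions $2$ and $3$ are listed in Section \ref{sLow}. The background
which we assume is covered by \cite{Brown, tD, NSW, Serre}.

A prime $p$ is fixed once and for all. Subgroups of profinite groups are
closed, homomorphisms are continuous, and groups act on groups by
automorphisms. Modules are discrete $\F_p$-vector spaces, and $H^*(G)$
stands for $H^*(G,\F_p)$. We say that $G$ is of \emph{finite type} if
$\cd G<\infty$ and $H^*(G)$ is finite. A group with $\cd G<\infty$ has no
elements of order $p$.

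A \emph{Poincar\'e algebra of dimension $n$} is a finite graded commutative
$\F_p$-algebra $A^0\oplus\dots\oplus A^n$ with $A^0\cong A^n\cong\F_p$ and
with all products $A^i\times A^{n-i}\to A^n$ non-degenerate. For a
profinite group $G$ let
$$H^*_c(G)=\varprojlim_U H^*(U),$$
where $U$ runs over the open normal subgroups and the maps are
corestrictions. We call $G$ a \pd{n}-\emph{group} if $\cd G=n$, all open
subgroups of $G$ are of finite type, $H^i_c(G)=0$ for $i\neq n$, and
$H^n_c(G)\cong\F_p$. Then $G$ acts on $H^n_c(G)$ through a character
$w_G:G\to\F_p^\times$. By the duality theorem of Tate and Verdier, these
are the usual Poincar\'e groups of dimension $n$ at $p$, see
\cite[\S\S3.4, 3.7]{NSW} and \cite[I.4.5]{Serre}. In particular, if
$U\subset\ker w_G$ is open then $H^*(U)$ is a Poincar\'e algebra of
dimension $n$, and corestrictions between such subgroups are bijective in
degree $n$.

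\subsection{Fixed subgroups}
\label{sFixed}

\begin{theorem}\label{main} (Proof in Section \ref{sMain-proof})
If a finite $p$-group $P$ acts on a \pd{n}-group $G$ then $G^P$ is a
\pd{m}-group for some $m\leq n$. Moreover,
\begin{enumerate}
\item $w_{G^P}$ is the restriction of $w_G$;
\item $n-m$ is even if $p\neq 2$;
\item $m=n$ if and only if the index of $G^P$ in $G$ is prime to $p$.
\end{enumerate}
\end{theorem}

Thus, if $G$ is a pro-$p$ group then $G^P$ is finitely presented, and $m<n$
unless the action is trivial. Section \ref{sEx} shows that $P$ has to be
finite and of $p$-power order.

For torsion-free $p$-adic analytic groups the duality of $G^P$ follows from
Lazard's work \cite{Lazard}, since $G^P$ is again such a group. Fixed
subgroups of finite $p$-groups acting on free pro-$p$ groups are described
in \cite{HRZ, Sch2}. If $G$ is the completion of a good residually finite
group of finite cohomological dimension, and if the action comes from that
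discrete group, then Boggi and Zalesskii \cite{BZ} compare $G^P$ with the
discrete fixed subgroup. Theorem \ref{main} needs neither an analytic
structure nor a discrete model.

We deduce it from the next statement, in which nothing is assumed about
open subgroups.

\begin{theorem}\label{ring} (Proof in Section \ref{sRing-proof})
Let a finite $p$-group $P$ act on a profinite group $G$ such that
$\cd G<\infty$ and $H^*(G)$ is a Poincar\'e algebra of dimension $n$. Then
$H^*(G^P)$ is a Poincar\'e algebra of dimension $m\leq n$. If $p\ne 2$ then
$n-m$ is even. If $m=n$ then $\res:H^*(G)\to H^*(G^P)$ is an isomorphism.
\end{theorem}

\subsection{Dimensions of fixed subgroups}
\label{sDim}

A smooth action has a tangent representation at each fixed point. A
\pd{n}-group has no tangent space in general, but the dimensions of its
fixed subgroups obey the same rules.

\begin{theorem}\label{linear} (Proof in Section \ref{sLinear-proof})
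Let $P$ be a finite $p$-group.
\begin{enumerate}
\item For every action of $P$ on a \pd{n}-group $G$ there is an
$n$-dimensional real representation $V$ of $P$ such that
\begin{equation}\label{dims}
\cd G^H=\dim V^H\quad\text{for all subgroups } H\subset P.
\end{equation}
\item For every $n$-dimensional real representation $V$ of $P$ there is an
action of $P$ on a pro-$p$ \pd{n}-group $G$ which satisfies (\ref{dims}).
\end{enumerate}
\end{theorem}

Part (1) is the counterpart of the theorem of Dotzel and Hamrick \cite{DH}
on homology spheres, and it contains Borel's formula \cite{Borel}. If $G$
is a pro-$p$ group then, by (\ref{dims}) and Theorem \ref{main}(3), the
actions on $G$ and on $V$ have the same kernel. This gives

\begin{corollary}\label{On}
A finite $p$-group acts faithfully on some pro-$p$ \pd{n}-group if and only
if it is isomorphic to a subgroup of $O(n)$.
\end{corollary}

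\subsection{Torsion in automorphism groups}
\label{sTors}

Corollary \ref{On} does not bound the order of $P$. For a given $G$ there
is such a bound, because an automorphism of finite order cannot be close to
the identity. This is an analogue of Newman's theorem \cite{Newman}, and it
requires no duality.

\begin{theorem}\label{newman} (Proof in Section \ref{sNewman-proof})
Let $G$ be a pro-$p$ group of finite type, for instance a pro-$p$
\pd{n}-group. Then $\Aut(G)$ has an open torsion-free subgroup. If the
center of $G$ is trivial then so does $\Out(G)$.
\end{theorem}

\subsection{Groups of dimension $2$ and $3$}
\label{sLow}

The pro-$p$ \pd{n}-groups for $n=0,1,2$ are the trivial group, $\Z_p$, and
the infinite Demushkin groups. The last class includes the pro-$p$
completions of closed orientable surface groups and the maximal pro-$p$
Galois groups of $p$-adic fields containing the $p$-th roots of unity. The
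following two statements are read off from the finite subgroups of $O(2)$
and $O(3)$.

\begin{corollary}
A finite $p$-group $P\neq1$ of automorphisms of an infinite Demushkin group
$G$ is cyclic or dihedral. Its fixed subgroup is trivial, unless $|P|=2$
and $G^P\cong\Z_2$.
\end{corollary}

\begin{corollary}
If $p\neq2$ then a finite $p$-group $P\neq 1$ of automorphisms of a pro-$p$
\pd{3}-group $G$ is cyclic, and $G^P\cong\Z_p$.
\end{corollary}

\subsection{Examples}
\label{sEx}

Let $G=\langle a_1,b_1,a_2,b_2\mid [a_1,b_1][a_2,b_2]\rangle$ be the
pro-$p$ surface group of genus $2$, where $[a,b]=aba^{-1}b^{-1}$. Its
subgroups of infinite index are free, \cite[I.4.5]{Serre}. Hence such a
subgroup is not a Poincar\'e duality group unless it is procyclic.

\begin{example}
Let $p\neq2$ and let $\tau$ be the automorphism of order $2$ induced by the
hyperelliptic involution. It acts by $-1$ on $G/\gamma_2G$ and trivially on
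$\gamma_2G/\gamma_3G\cong\Z_p^5$. Therefore $G^\tau\subset\gamma_2G$ and,
the action being coprime, $G^\tau$ maps onto $\Z_p^5$. So Theorem
\ref{main} fails for groups of order prime to $p$.
\end{example}

\begin{example}
The automorphism which sends $b_1$ to $b_1a_1$ and fixes the other
generators is unipotent on $G/\gamma_2G\cong \Z_p^4$ and generates a copy
of $\Z_p$ in $\Aut(G)$. The image of its fixed subgroup in $\Z_p^4$ is
$\Z_p^3$. So Theorem \ref{main} fails for infinite pro-$p$ groups $P$.
\end{example}


\section{Real representations of $p$-groups}
\label{sReps}

We need two known facts about a finite $p$-group $P$. The first one
recognizes the functions $H\mapsto\dim V^H$.

\begin{theorem}[\cite{DH}, see {\cite[III.5]{tD}}]\label{DHthm}
Let $m$ be a function from the subgroups of $P$ to the non-negative
integers which is constant on conjugacy classes and satisfies
$m(H)\geq m(L)$ for $H\subset L$. Assume the following for all
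$H\lhd L\subset P$.
\begin{enumerate}
\item[(B1)] If $L/H\cong(\Z/p)^2$ and $H_0/H,\dots,H_p/H$ are its subgroups
of order $p$ then $m(H)-m(L)=\sum_i\,(m(H_i)-m(L))$.
\item[(B2)] If $L/H$ is cyclic of order greater than $2$ (respectively,
generalized quaternion) and $H'/H$ is its subgroup of order $p$ then
$m(H)-m(H')$ is divisible by $2$ (respectively, by $4$).
\end{enumerate}
Then $P$ has a real representation $V$ with $\dim V^H=m(H)$ for all $H$.
\end{theorem}

\begin{lemma}\label{induced}
Every real representation of $P$ is a sum of representations induced from
representations of dimension at most $2$ of subgroups of $P$.
\end{lemma}

\begin{proof}
We use induction on $|P|$ and may assume that $V$ is irreducible and
faithful. If $P$ has a non-cyclic abelian normal subgroup $A$ then $V|_A$
is not isotypic, so $V$ is induced from a proper subgroup. Otherwise $P$
has a cyclic subgroup $A$ of index at most $2$, \cite[Thm. 5.4.10]{Gor}.
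Let $W$ be an irreducible summand of $V|_A$, so that $\dim W\leq2$. Then
$V$ is a summand of $\operatorname{Ind}_A^PW$ and $\dim W$ divides
$\dim V$. Hence $\dim V=\dim W$ or $V=\operatorname{Ind}_A^PW$.
\end{proof}


\section{Localization and duality}
\label{sLoc}

The following notation is in force in this section. Let $\Gamma$ be a
profinite group with an open normal subgroup $G$ such that
$d=\cd G<\infty$ and $Q=\Gamma/G$ is a $p$-group. Let $K\neq1$ be a normal
subgroup of $Q$. Let $z\in H^*(Q)$ be a class of positive degree, even if
$p\neq2$, such that
\begin{equation}\label{z}
z \text{ restricts to $0$ on every subgroup of $Q$ not containing } K.
\end{equation}
By inflation and restriction, $z$ acts on the cohomology of all subgroups
of $\Gamma$. Put $N=d|Q|+1$.

A \emph{lift} of $K$ is a subgroup of $\Gamma$ which maps isomorphically
onto $K$. Regarded as maps $K\to\Gamma$, the lifts form a profinite space
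$\cX$, on which $\Gamma$ acts by conjugation. Every finite $p$-subgroup of
$\Gamma$ meets $G$ trivially and hence embeds in $Q$. If a lift $L$
normalizes a lift $L'$ then $LL'$ is a finite $p$-group, so $L=L'$. In
other words,
\begin{equation}\label{unique}
\text{the only point of $\cX$ fixed by a lift $L$ is $L$ itself.}
\end{equation}

For a profinite space $Y$ let $\cC(Y)$ denote the continuous functions
$Y\to\F_p$.

\begin{proposition}\label{loc}
Let $B$ be a $\Gamma$-module.
\begin{enumerate}
\item If $Y$ is a profinite $\Gamma$-space in which no lift of $K$ has a
fixed point then $z^N$ annihilates $H^*(\Gamma,\cC(Y)\otimes B)$.
\item $z^N$ annihilates the kernel and the cokernel of
$H^*(\Gamma,B)\to H^*(\Gamma,\cC(\cX)\otimes B)$.
\end{enumerate}
\end{proposition}

Localization theorems for profinite groups are due to Scheiderer
\cite{Sch1} and Henn \cite{Henn}. We give a proof because we need an
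exponent which does not depend on $B$. It uses Serre's wreath product
construction, cf. \cite[VIII.3]{Brown}, and the following lemma.

\begin{lemma}\label{stalk}
Let $\Delta$ be a subgroup of $\Gamma$, let $Y$ be a profinite
$\Delta$-space and let $B$ be a $\Delta$-module. If $z$ annihilates
$H^*(\Delta_y,B)$ for all $y\in Y$ then it annihilates
$H^*(\Delta,\cC(Y)\otimes B)$.
\end{lemma}

\begin{proof}
Let $x\in H^*(\Delta,\cC(Y)\otimes B)$. By Shapiro's lemma, $zx$ restricts
to $0$ over every orbit $\Delta y$. The module $\cC(\Delta y)$ is the
direct limit of the modules $\cC(Y')$, where $Y'$ runs over the invariant
clopen neighborhoods of the orbit. Hence $zx$ restricts to $0$ over some
$Y'$. Finitely many of these sets cover $Y$, and we can shrink them to an
invariant clopen partition. Therefore $zx=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
Call a $\Gamma$-module $M$ \emph{small} if $z$ annihilates
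$H^*(S,M\otimes B')$ for every finite $p$-subgroup $S\subset\Gamma$ and
every $S$-module $B'$. We show first that $z^N$ annihilates $H^*(\Gamma,M)$
for every small $M$.

Since $\cd G=d$, the $G$-module $\F_p$ has an injective resolution
$J^0\to\dots\to J^d$. Each $J^a$ is a direct summand of
$\cC(G)\otimes W^a$ for some vector space $W^a$. The complex
$T=J^{\otimes Q}$ is a resolution of $\F_p$ with $N$ terms over the wreath
product $G\wr Q$, and $T^t$ is a direct summand of
$\cC(Z)\otimes(W^{\otimes Q})^t$, where $Z=\prod_QG$. Restrict these
modules along the standard embedding $\Gamma\to G\wr Q$. Then $G$ acts
freely on $Z$, so the stabilizers in $\Gamma$ of points of $Z$ are finite
$p$-groups. By Lemma \ref{stalk}, $z$ annihilates
$H^*(\Gamma,T^t\otimes M)$ for every $t$. The long exact sequences of the
resolution $T\otimes M$ of $M$ now show that $z^NH^*(\Gamma,M)=0$.

(1) For a finite $p$-subgroup $S$ and $y\in Y$, the image of $S_y$ in $Q$
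does not contain $K$. Hence $z$ restricts to $0$ on $S_y$, and
$\cC(Y)\otimes B$ is small by Lemma \ref{stalk}.

(2) If $\cX=\emptyset$, apply (1) to a point. Otherwise it suffices to show
that $M=\cC(\cX)/\F_p$ is small, since then so is $M\otimes B$. If the
image of $S$ in $Q$ does not contain $K$ then $z|_S=0$. If it does, then
$S$ contains a unique lift $L$, and $S$ fixes the point $L\in\cX$. As an
$S$-module, $M$ is the module of functions vanishing at $L$. This is the
direct limit of the modules $\cC(Y)$ for $S$-invariant clopen sets $Y$ with
$L\notin Y$. By (\ref{unique}), $L\not\subset S_y$ for $y\in Y$, so
$z|_{S_y}=0$ and Lemma \ref{stalk} applies again.
\end{proof}

\subsection{Extensions by $\Z/p$}
\label{sZp}

Let $K=Q=\Z/p$ and let $z=u$ be a generator of $H^2(\Z/p)$. Write
$\hH^*(\Gamma)=H^*(\Gamma)[u^{-1}]$ and $\Lambda=H^*(\Z/p)[u^{-1}]$. If $s$
generates $H^1(\Z/p)$ then $\Lambda=\F_p[u^{\pm1},s]/(s^2)$ for $p\neq2$,
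and $\Lambda=\F_2[s^{\pm1}]$ for $p=2$. Inverting $u$ in the
Hochschild--Serre spectral sequence gives a multiplicative spectral
sequence with finitely many rows,
\begin{equation}\label{ss}
E_2^{kl}=\hH^k(\Z/p,H^l(G))\Longrightarrow\hH^{k+l}(\Gamma),
\end{equation}
whose second term consists of Tate cohomology groups.

\begin{corollary}[cf. \cite{Sch1, Henn}]\label{locZp}
If $G$ is of finite type then $\Gamma$ has finitely many conjugacy classes
of subgroups of order $p$. Let $C_1,\dots,C_t$ represent them and let $G_i$
be the centralizer of $C_i$ in $G$. Then the restrictions to the subgroups
$C_i\times G_i$ give a ring isomorphism
\begin{equation}\label{split}
\hH^*(\Gamma)\cong\prod_{i=1}^t\Lambda\otimes H^*(G_i),
\end{equation}
and $\sum_i\dim H^*(G_i)\leq\dim H^*(G)$.
\end{corollary}

\begin{proof}
By Proposition \ref{loc}(2),
$\hH^*(\Gamma)=H^*(\Gamma,\cC(\cX))[u^{-1}]$. By (\ref{ss}),
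$\dim\hH^0(\Gamma)\leq\dim H^*(G)$. A non-empty invariant clopen subset of
$\cX$ defines an idempotent of $\hH^0(\Gamma)$. It is non-zero, as one sees
by restricting to a subgroup of order $p$ which belongs to that subset.
Hence the profinite space $\Gamma\backslash\cX$ is finite. The stabilizer
of $C_i$ is $C_i\times G_i$, so Shapiro's lemma gives (\ref{split}). The
inequality is obtained by comparing dimensions in degree $0$.
\end{proof}

\begin{corollary}\label{finite}
Let a finite $p$-group $P$ act on a group $G$ of finite type. Then the
lifts of $P$ in $G\rtimes P$ form finitely many $G$-conjugacy classes.
\end{corollary}

\begin{proof}
Let $C\subset P$ be central of order $p$ and apply Corollary \ref{locZp} to
$G\rtimes C$. Every lift of $P$ is $G$-conjugate to one which contains, and
hence centralizes, some $C_i$. If $L$ is one such lift then the centralizer
of $C_i$ in $G\rtimes P$ is $G_i\rtimes L$. So the lifts containing $C_i$
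correspond to the lifts of $L/C_i$ in $G_i\rtimes(L/C_i)$. Since $G_i$ is
of finite type, induction on $|P|$ applies.
\end{proof}

\subsection{Duality in the spectral sequence}
\label{sDual}

Assume now that $\Gamma=G\rtimes\Z/p$ and that $H^*(G)$ is a Poincar\'e
algebra of dimension $n$. Fix a generator of $H^n(G)$. No differential of
(\ref{ss}) ends in the top row, so there is a $\Lambda$-linear edge map
$$\textstyle\int:\hH^j(\Gamma)\to E_\infty^{j-n,n}\subset
E_2^{j-n,n}=\Lambda^{j-n}.$$

\begin{proposition}\label{nondeg}
For every homogeneous $x\neq0$ in $\hH^*(\Gamma)$ there is a homogeneous
$y\in\hH^*(\Gamma)$ with $\int yx\neq0$.
\end{proposition}

The proof carries duality from each term of the spectral sequence to the
next. For spaces this argument is implicit in \cite{Bredon}, and it is
formulated by Sikora \cite{Sikora} as weak Poincar\'e duality.

\begin{proof}
We claim that, for all $r\geq2$, we have $E_r^{*,n}=E_2^{*,n}$ and the
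products
\begin{equation}\label{pair}
E_r^{kl}\times E_r^{k',n-l}\to E_r^{k+k',n}=\F_p,\qquad k+k'\text{ odd},
\end{equation}
are non-degenerate. For $r=2$ this is the duality theorem for Tate
cohomology, \cite[VI.7]{Brown}, together with periodicity.

Assume the claim for $r$. If $a\in E_r^{*,l}$ and $b\in E_r^{*,n-l+r-1}$
then $ab$ lies above the top row. Hence $ab=0$ and
\begin{equation}\label{adj}
d_r(a)\,b=\pm a\,d_r(b).
\end{equation}
Since $\Gamma\to\Z/p$ splits, all differentials into the bottom row vanish.
For $l=n$ the right side of (\ref{adj}) is therefore $0$, and
non-degeneracy gives $d_r(a)=0$. So the top row survives. By (\ref{adj}),
$d_r$ is its own adjoint up to sign for the pairings (\ref{pair}). These
therefore induce non-degenerate pairings on cohomology, which proves the
claim for $r+1$.

Let $x$ have the non-zero leading term $a\in E_\infty^{kl}$. Choose
$b\in E_\infty^{k',n-l}$ with $ba\neq0$ and let $y$ represent $b$. Then
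$\int yx=ba$.
\end{proof}

\subsection{Euler classes}
\label{sEuler}

We return to general $Q$, $K$ and $z$. Let $Q$ act on a profinite group
$G$ and let $F\subset G$ be an invariant subgroup. For a $Q$-invariant open
normal subgroup $U$ of $G$, the group $G\rtimes Q$ acts on
$G/U=(G\rtimes Q)/(U\rtimes Q)$. Define the graded $H^*(Q)$-module
$$\cH(F,G)=\varprojlim_U H^*(F\rtimes Q,\F_p[G/U]),$$
the limit being taken in each degree. It is contravariant in $F$ and
covariant in $G$ for inclusions, and the two kinds of maps commute. In
particular we have
$$\cH(G,G)\stackrel{\rho}{\longrightarrow}\cH(F,G)
\stackrel{\iota}{\longleftarrow}\cH(F,F).$$

\begin{lemma}\label{thom}
If $G$ is a \pd{n}-group then $\cH^n(G,G)=H^n_c(G)$, and $\cH(G,G)$ is the
free $H^*(Q)$-module on a generator $\theta_G$ of this group.
\end{lemma}

\begin{proof}
The Hochschild--Serre spectral sequence for $H^*(G\rtimes Q,\F_p[G/U])$ has
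$E_2^{kl}=H^k(Q,H^l(U))$, and the transition maps are induced by
corestriction. All groups involved are finite, so passing to the limit is
exact. The limit has $E_2^{kl}=H^k(Q,H_c^l(G))$, which is $H^k(Q)$ for
$l=n$ and $0$ otherwise.
\end{proof}

\begin{proposition}\label{euler}
If $G$ is of finite type and $F=G^K$ then $\rho$ and $\iota$ become
isomorphisms when $z$ is inverted.
\end{proposition}

\begin{proof}
Suppose that $z^M$ annihilates the kernel and the cokernel of a map $f$.
Put $g(b)=z^Ma$, where $f(a)=z^Mb$. Then $g$ is well defined and natural,
and $fg$ and $gf$ are multiplication by $z^{2M}$. Hence an inverse limit of
such maps, with $M$ fixed, is an isomorphism after inverting $z$.

Let $\Gamma=G\rtimes Q$ and $B=\F_p[G/U]$. The stabilizer of $K\in\cX$ is
$F\rtimes Q$. Its orbit $\cO$ is open and closed in $\cX$, by Corollary
\ref{finite}. The map $\rho$ is the limit of the compositions
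$$H^*(\Gamma,B)\to H^*(\Gamma,\cC(\cX)\otimes B)\to
H^*(\Gamma,\cC(\cO)\otimes B)=H^*(F\rtimes Q,B).$$
Proposition \ref{loc}(2) applies to the first arrow. The second one is
onto, with kernel $H^*(\Gamma,\cC(Y))$ for $Y=(\cX\setminus\cO)\times G/U$.
The sets of lifts contained in $U\rtimes Q$ are closed in $\cX$ and
intersect in $\{K\}$, so they lie in $\cO$ for all sufficiently small $U$.
If a lift $L$ fixes $(L',gU)\in Y$ then $L=L'$ by (\ref{unique}), and
$g^{-1}Lg\subset U\rtimes Q$. For small $U$ this contradicts $L'\notin\cO$.
Thus Proposition \ref{loc}(1) applies to $Y$, and the statement about
$\rho$ follows.

The only lift of $K$ in $F\rtimes Q$ is $K$. Proposition \ref{loc}(1),
applied to this group and to the complement of $(G/U)^K$ in $G/U$, shows
that
$$H^*(F\rtimes Q,\F_p[(G/U)^K])\to H^*(F\rtimes Q,B)$$
is a split injection whose cokernel is annihilated by $z^N$. By
compactness, every $U$ contains a $U'$ such that $(G/U')^K$ maps into
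$FU/U\subset (G/U)^K$. Therefore the limit of the groups on the left is
$\cH(F,F)$, and the limit of the maps is $\iota$.
\end{proof}

Suppose that $G$ is a \pd{n}-group and $F=G^K$ is a \pd{m}-group. By Lemma
\ref{thom} and Proposition \ref{euler}, each of $\rho(\theta_G)$ and
$\iota(\theta_F)$ is a basis of $\cH(F,G)[z^{-1}]$. Hence
\begin{equation}\label{e}
\rho(\theta_G)=e(F,G)\,\iota(\theta_F)
\end{equation}
for a unique unit $e(F,G)$ of degree $n-m$ in $H^*(Q)[z^{-1}]$. It takes
the place of the Euler class of the normal representation.


\section{Proofs of the main results}
\label{sProofs}

\subsection{Proof of Theorem \ref{ring}}
\label{sRing-proof}

If $C\subset P$ is central of order $p$ then $G^P=(G^C)^{P/C}$. By
induction we may therefore assume that $P=\Z/p$. Let $\Gamma=G\rtimes P$
and $A=H^*(G^P)$. By Corollary \ref{locZp}, $\dim A\leq\dim H^*(G)$ and
$\Lambda\otimes A$ is a direct factor of the ring $\hH^*(\Gamma)$.

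Let $\Sigma\subset A$ be the annihilator of the elements of positive
degree. Put $\eta=s$, $\Lambda_0=\F_p[u^{\pm1}]$ for $p\neq2$, and
$\eta=1$, $\Lambda_0=\Lambda$ for $p=2$. Every element of $\hH^*(\Gamma)$
acts on the ideal $I=\eta\Lambda_0\otimes\Sigma$ as an element of
$\Lambda_0$. By Proposition \ref{nondeg}, $\int$ is therefore injective on
$I$. It maps $I$ into $\eta\Lambda=\eta\Lambda_0$, which has rank $1$ over
$\Lambda_0$. Hence $\dim\Sigma=1$, and $\Sigma$ is the top non-zero
component $A^m$. Every non-zero homogeneous element of $A$ has a non-zero
multiple in $\Sigma$, so $A$ is a Poincar\'e algebra of dimension $m$. For
a generator $a$ of $A^m$ we have
\begin{equation}\label{inta}
\textstyle\eta\int a\neq0.
\end{equation}
If $p\neq2$, this forces the degree $m-n$ of $\int a$ to be even.

The projection $\hH^*(\Gamma)\to\Lambda\otimes A$ is onto, and it respects
the Hochschild--Serre filtrations of $\Gamma$ and of $P\times G^P$. The
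spectral sequence (\ref{ss}) has no rows above the $n$-th. Hence $m\leq n$,
and the map of the $n$-th rows,
$\Lambda\otimes H^n(G)\to\Lambda\otimes A^n$, is onto. If $m=n$ then $\res$
is non-zero on $H^n(G)$. By duality it is injective on $H^*(G)$, and it is
bijective because $\dim A\leq\dim H^*(G)$. \qed

\medskip
The proof has one more consequence.

\begin{lemma}\label{orient}
In Theorem \ref{ring} let $P=\Z/p$. An automorphism $\gamma$ of $G$ which
commutes with $P$ acts on $H^n(G)$ and on $H^m(G^P)$ by the same scalar.
\end{lemma}

\begin{proof}
Let the scalars be $\lambda$ and $\mu$. Extend $\gamma$ to $\Gamma$ by the
identity on $P$. It preserves the factor $\Lambda\otimes A$ of
(\ref{split}), and $\int\gamma^*x=\lambda\int x$ for all $x$. Hence
$\mu\int a=\lambda\int a$, and $\int a\neq0$ by (\ref{inta}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{sMain-proof}

\begin{lemma}\label{criterion}
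Let $F$ be a profinite group with $\cd F=m<\infty$. Assume that $F$ has a
basis of open normal subgroups $V$ such that each $H^*(V)$ is a Poincar\'e
algebra. Then $F$ is a \pd{m}-group, and $H^*(V)$ has dimension $m$ for all
sufficiently small $V$.
\end{lemma}

\begin{proof}
An open subgroup $W$ contains some $V$, and the spectral sequence of
$V\lhd W$ shows that $W$ is of finite type.

Corestrictions between open subgroups are onto in degree $m$, for all
coefficients, \cite[I.3.3]{Serre}. Choose a finite module $B$ with
$H^m(F,B)\neq0$. If $V$ acts trivially on $B$, it follows that
$H^m(V)\neq0$. So for small $V$ the algebra $H^*(V)$ has dimension $m$, the
corestrictions are bijective in degree $m$, and $H^m_c(F)\cong\F_p$.

Given such a $V$, choose $V'\subset V$ such that
$\res:H^j(V)\to H^j(V')$ is $0$ for all $j>0$. This is possible since
$H^*(V)$ is finite. For $i<m$, $x\in H^i(V')$ and $y\in H^{m-i}(V)$ we get
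$\cores(x)\,y=\cores(x\res y)=0$. Hence $\cores(x)=0$ and $H^i_c(F)=0$.
\end{proof}

For all statements except (3) we may again assume that $P=\Z/p$. The
$P$-invariant open normal subgroups $U\subset\ker w_G$ form a basis of $G$,
so the groups $U^P=U\cap G^P$ form a basis of $G^P$. By Theorem \ref{ring},
each $H^*(U^P)$ is a Poincar\'e algebra, whose dimension has the parity of
$n$ if $p\neq2$. By Lemma \ref{criterion}, $G^P$ is a \pd{m}-group, where
$m=\cd G^P\leq n$, and (2) holds. For small $U$ we have $H^n(U)=H^n_c(G)$
and $H^m(U^P)=H^m_c(G^P)$. Lemma \ref{orient}, applied to conjugation of
$U$ by elements of $G^P$, gives (1).

It remains to prove (3), for arbitrary $P$. A subgroup of index prime to
$p$ has the same $\cd$ as the whole group. Conversely, let $m=n$ and put
$U=\ker w_G$. This subgroup is $P$-invariant and its index is prime to $p$.
By (1), $U^P=\ker w_{G^P}$, so $H^*(U^P)$ has dimension $n$. By Theorem
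\ref{ring}, $\res:H^n(U)\to H^n(W)$ is non-zero for every open subgroup $W$
with $U^P\subset W\subset U$. Since $\cores:H^n(W)\to H^n(U)$ is bijective
and $\cores\circ\res=(U:W)$, the index $(U:W)$ is prime to $p$. Hence so is
$(G:G^P)$. \qed

\subsection{Proof of Theorem \ref{linear}}
\label{sLinear-proof}

(1) The function $m(H)=\cd G^H$ is non-negative, monotone and constant on
conjugacy classes, and $m(1)=n$. By Theorem \ref{DHthm} it is enough to
verify (B1) and (B2). By Theorem \ref{main}, all groups $G^H$ are
Poincar\'e duality groups. We may therefore replace $G$ by $G^H$ and
consider the action of $Q=L/H$.

For (B2), let $K$ be the subgroup of order $p$ of $Q$. Modulo nilpotent
elements $H^*(Q)$ is a polynomial ring on one class $z$, of degree $2$ for
cyclic $Q$ and of degree $4$ for quaternion $Q$. Condition (\ref{z}) holds,
since only the trivial subgroup does not contain $K$. The degree
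$m(1)-m(K)$ of the unit $e(G^K,G)$ of $H^*(Q)[z^{-1}]$ is thus divisible by
the degree of $z$.

For (B1) we factor the Euler class, as in the usual proof of Borel's
formula for spaces, cf. \cite[Ch. III]{tD}. Let $Q=(\Z/p)^2$ and let
$C_0,\dots,C_p$ be its subgroups of order $p$. Put $F=G^Q$ and
$F_i=G^{C_i}$. Let $\ell_i\in H^*(Q)$ be the inflation from $Q/C_i$ of $u$
if $p\neq2$, and of $s$ if $p=2$. Denote its degree by $\epsilon$. Modulo
nilpotent elements $H^*(Q)$ is a polynomial ring in two variables, and the
$\ell_i$ are pairwise non-proportional linear forms.

The class $z=\prod_j\ell_j$ satisfies (\ref{z}) for $K=Q$. Hence $e(F,G)$
and $e(F,F_i)$ are units of $H^*(Q)[z^{-1}]$. In particular, modulo
nilpotent elements,
$$e(F,G)=c\prod_j\ell_j^{a_j},\qquad c\in\F_p^\times,\ a_j\in\Z.$$
The class $z_i=\prod_{j\neq i}\ell_j$ satisfies (\ref{z}) for $K=C_i$.
Hence $e(F_i,G)$ is a unit of $H^*(Q)[z_i^{-1}]$, and $\ell_i$ occurs in it
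with exponent $0$. Restricting the equation (\ref{e}) for $F_i\subset G$
from $F_i$ to $F$, we obtain
$$e(F,G)=e(F_i,G)\,e(F,F_i).$$
The action on $F_i$ factors through $Q/C_i$, and inflation commutes with
$\rho$ and $\iota$ and preserves the generators of Lemma \ref{thom}.
Therefore $e(F,F_i)$ is the inflation of a homogeneous unit of $\Lambda$,
that is, a scalar multiple of a power of $\ell_i$. Its degree is
$m(C_i)-m(Q)$, and so $\epsilon a_i=m(C_i)-m(Q)$. Consequently
$$m(1)-m(Q)=\epsilon\sum_ia_i=\sum_i\,(m(C_i)-m(Q)).$$

(2) Finite products of pro-$p$ Poincar\'e duality groups are again such
groups, and dimensions add. Suppose that a representation $W$ of a subgroup
$L\subset P$ is realized by an action of $L$ on $G_W$. Let $G$ be the group
of $L$-equivariant maps $P\to G_W$, on which $P$ acts by right
translations. Then
$$G^H\cong\prod_{LxH}G_W^{\,L\cap xHx^{-1}},$$
the product being over the double cosets. By Mackey's formula, $G$ realizes
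$\operatorname{Ind}_L^PW$. In view of Lemma \ref{induced}, we may assume
that $V$ has dimension $1$ or $2$. In dimension $1$ take $G=\Z_p$, with $P$
acting by the same signs as on $V$.

Let $\dim V=2$. For a large power $q\geq5$ of $p$, the image of $P$ in
$O(2)$ is conjugate into the dihedral group $D$ generated by the rotation
through $2\pi/q$ and by complex conjugation. The group $D$ acts on the
closed hyperbolic surface defined by $y^2=x^q+1$, by rotating $x$ and by
conjugating both coordinates. It fixes the point $(0,1)$ and acts
faithfully on the fundamental group based there. Surface groups are
residually $p$, so $D$ acts faithfully on the pro-$p$ completion $G$, which
is a \pd{2}-group.

Apply part (1) to the group of rotations in $D$. The resulting
$2$-dimensional representation is faithful by Theorem \ref{main}(3), and
since $q\geq5$ it consists of rotations. Hence $\cd G^H=0$ if $H\subset D$
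contains a non-trivial rotation. Any other non-trivial $p$-subgroup
$H\subset D$ is generated by a reflection. It fixes a closed geodesic
through the base point, so $G^H\neq1$, while $\cd G^H<2$ by Theorem
\ref{main}(3). Hence $\cd G^H=1$, and (\ref{dims}) holds. \qed

\subsection{Proof of Theorem \ref{newman}}
\label{sNewman-proof}

Since $H^1(G)$ is finite, $G$ is finitely generated and its open
characteristic subgroups form a basis. If such a subgroup $U$ lies in the
Frattini subgroup then
$$A(U)=\ker(\Aut(G)\to\Aut(G/U))$$
is an open pro-$p$ subgroup of $\Aut(G)$, \cite[Ch. 5]{DDMS}. Since
$H^*(G)$ is finite, we can choose a subgroup $U_1$ of this kind for which
the inflation $H^*(G/U_1)\to H^*(G)$ is onto. Since $G$ is torsion-free,
compactness gives an open characteristic $U_2\subset U_1$ such that
$g^p\in U_2$ implies $g\in U_1$.

\begin{lemma}\label{extend}
Let $G$ be a normal subgroup of index $p$ in $\Gamma$, and assume that the
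projection $G\to G/U_2$ extends to a homomorphism $\Gamma\to G/U_2$. Then
$\Gamma$ has subgroups of order $p$, and all of them centralize $G$.
\end{lemma}

\begin{proof}
By the choice of $U_2$, the composition $\psi:\Gamma\to G/U_2\to G/U_1$ is
trivial on all subgroups of order $p$. Choose a graded subspace of
$H^*(G/U_1)$ which inflates isomorphically onto $H^*(G)$, and pull it back
by $\psi$. By the Leray--Hirsch theorem, this identifies $\hH^*(\Gamma)$
with $\Lambda\otimes H^*(G)$. Since $\psi$ is trivial on every $C_i$, the
isomorphism (\ref{split}) becomes $1\otimes\res$. Therefore
$$\res:H^*(G)\to\prod_{i=1}^tH^*(G_i)$$
is bijective. In degree $0$ this says that $t=1$. In degree $1$ it implies
that $G_1$ lies in no maximal subgroup of $G$, so $G_1=G$.
\end{proof}

If $\sigma\in A(U_2)$ had order $p$ then Lemma \ref{extend}, applied to
$G\rtimes\langle\sigma\rangle$, would give $\sigma=1$. Hence the pro-$p$
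group $A(U_2)$ is torsion-free.

Assume finally that $G$ has trivial center, and identify $G$ with its group
of inner automorphisms. By compactness there is an open characteristic
subgroup $U_3\subset U_2$ such that the center of $G/U_3$ lies in
$U_2/U_3$. The image of $A(U_3)$ in $\Out(G)$ is an open pro-$p$ subgroup.
Suppose that it has a subgroup of order $p$, and let $\Gamma\subset\Aut(G)$
be the preimage of that subgroup. Every element of $\Gamma$ induces an
inner automorphism of $G/U_3$. This gives a homomorphism
$$\Gamma\to\operatorname{Inn}(G/U_3)\to G/U_2$$
which extends the projection. By Lemma \ref{extend}, some non-trivial
automorphism of $G$ commutes with all inner automorphisms. This is
impossible for a group with trivial center. \qed

\end{document}
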